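\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm D}
\newcommand{\W}{\mathrm W}
\newcommand{\DT}{\mathrm{DT}}

\begin{document}

\par\noindent{\LARGE\bf
Inverse problem on conservation laws\\ via operator interpolation
\par}

\vspace{6mm}\par\noindent{\small
Popovych and Bihlo proved that an ordinary differential equation $L=0$ has $p$ prescribed integrating factors with nonvanishing Wronskian exactly when $L$ lies in the image of the adjoint of the associated Darboux operator. We give a short proof of this theorem. The first integrals are viewed as the values of a single differential operator on the integrating factors, and the theorem is read off from the leading coefficient of this operator. No dual functions, determinant identities or induction on~$p$ are needed. The counterpart for evolution equations follows at once, with a correction of signs in its stated form. The argument also applies to systems in any number of independent variables.
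\par}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Conservation laws are usually computed for a given differential equation. When a model is being designed, for instance a closure of averaged fluid equations, the roles are reversed: the conservation laws are known and the equation is sought. Popovych and Bihlo~\cite{PB} formulated this inverse problem in general and argued that characteristics are the right data for it. They trace the subject to Galindo's work~\cite{Galindo} on evolution equations. For one ordinary differential equation, the problem reads as follows.

\begin{problem*}
Given differential functions $\lambda^1,\dots,\lambda^p$, find all differential functions~$L$ for which every product $\lambda^sL$ is a total derivative.
\end{problem*}

The main theorem of~\cite{PB}, Theorem~6 there, answers that $L=\DT[\lambda^1,\dots,\lambda^p]^\dag H$ with an arbitrary differential function~$H$. Here $\DT$ denotes the Darboux operator, and the Wronskian of the~$\lambda^s$ is assumed not to vanish. Sufficiency of this form is an integration by parts, so the substance of the theorem is its necessity.

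The proof of necessity in~\cite{PB} is a variation of parameters. It introduces a dual tuple $(\varphi^1,\dots,\varphi^p)$ of ratios of Wronskians and uses its orthogonality relations to differentiate a combination of first integrals $p$~times. It then solves a linear system of size $p+1$, which requires the Wronskian of the~$\varphi^s$ to be nonzero, and concludes with the duality
\begin{equation}\label{eq:duality}
\DT[\varphi^1,\dots,\varphi^p]=(-1)^p\,\DT[\lambda^1,\dots,\lambda^p]^\dag .
\end{equation}
The orthogonality relations and the duality are classical and are quoted there without proof. The same facts can be packaged as the weakly nonlocal form of the inverse of an operator with full kernel, cf.\ \cite[Section~4]{Carpentier}. One may also remove the~$\lambda^s$ one at a time by factoring the Darboux operator, but this divides by intermediate Wronskians, which may have zeros.

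The proof below needs none of these steps. It uses only the unique solvability of a linear system whose determinant is the given Wronskian, and the Leibniz rule. The duality~\eqref{eq:duality} becomes a consequence.

The tools themselves are old. Prescribing the values of an operator on functions with nonzero Wronskian is standard in the theory of Darboux transformations; see Kasman~\cite[Corollary~3.4]{Kasman} for a general version. Passing from an operator~$\mathsf C$ to the function $\mathsf C^\dag1$ is the usual way of producing characteristics~\cite[Section~4.3]{Olver}. For $L=0$, our key identity~\eqref{eq:key} is Lagrange's relation between the multipliers of a linear operator and its adjoint~\cite[Chapter~V]{Ince}. What we add is the interpolation of the \emph{first integrals}, which reduces the theorem to a comparison of two operators. We know of no earlier proof along these lines. We have, however, not seen the text of~\cite{Galindo}, nor the sequel announced in~\cite{PB}.

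The paper is arranged as follows. Section~\ref{sec:operators} fixes the notation and verifies the elementary facts to be used. Section~\ref{sec:ODE} contains the proof of the main theorem. Sections~\ref{sec:evolution} and~\ref{sec:systems}, on which that proof does not depend, treat evolution equations and general systems. Section~\ref{sec:perspective} indicates what is left open.

\section{Operators in total derivatives}\label{sec:operators}

A \emph{differential function} is a smooth function of the independent variable~$t$, the unknown~$u$ and finitely many derivatives of~$u$. All such functions are considered on one fixed domain of the jet space. We write $\D$ for the total derivative, and $f\equiv g$ if $f-g=\D h$ for some differential function~$h$. A differential function~$\lambda$ is an \emph{integrating factor} of the equation $L=0$ if $\lambda L=\D I$ for some differential function~$I$, called an associated \emph{first integral}.

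An \emph{operator} is a finite sum $\mathsf C=\sum_kc_k\D^k$ whose coefficients are differential functions. Functions are identified with operators of order zero. The formal adjoint of~$\mathsf C$ acts by $\mathsf C^\dag f=\sum_k(-\D)^k(c_kf)$. For all operators~$\mathsf C$ and differential functions $f$,~$g$ we have
\begin{gather}
f^\dag1=f,\qquad (f\mathsf C)^\dag1=\mathsf C^\dag f,\qquad (\D\circ\mathsf C)^\dag1=0,\label{eq:rules}\\
f\,\mathsf C^\dag g\equiv g\,\mathsf Cf.\label{eq:Lagrange}
\end{gather}
The first two equalities are the definition of the adjoint. The third holds because $\D\circ c\D^k=(\D c)\D^k+c\D^{k+1}$ and $(-\D)^k\D c+(-\D)^{k+1}c=0$. The Lagrange identity~\eqref{eq:Lagrange} results from applying $a\,\D b\equiv-b\,\D a$ repeatedly to each term.

Let $\W(f^1,\dots,f^k)=\det(\D^{j-1}f^i)_{i,j=1,\dots,k}$ be the Wronskian. Fix differential functions $\lambda^1,\dots,\lambda^p$, $p\geqslant1$, with $\W:=\W(\lambda^1,\dots,\lambda^p)\ne0$. This means that $\W$ has no zeros in the domain, as the following definition requires.

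\begin{definition}
The \emph{Darboux operator} $\mathsf P=\DT[\lambda^1,\dots,\lambda^p]$ is given by
\[
\mathsf Pf=\W(\lambda^1,\dots,\lambda^p,f)/\W.
\]
\end{definition}

The cofactor of $\D^pf$ in the numerator is~$\W$, and the numerator has two equal rows when $f=\lambda^s$. Hence
\[
\mathsf P=\D^p+\text{terms of lower order},\qquad \mathsf P\lambda^s=0,\quad s=1,\dots,p.
\]

\begin{lemma}\label{lem:interpolation}
For any differential functions $f^1,\dots,f^p$ there is exactly one operator~$\mathsf Q$ of order less than~$p$ such that $\mathsf Q\lambda^s=f^s$ for all~$s$.
\end{lemma}

\begin{proof}
The conditions $\sum_{k=0}^{p-1}q_k\D^k\lambda^s=f^s$ on the coefficients of~$\mathsf Q$ form a square linear algebraic system with determinant~$\W$.
\end{proof}

\section{Ordinary differential equations with prescribed integrating factors}\label{sec:ODE}

\begin{theorem}[{\cite[Theorem~6]{PB}}]\label{thm:main}
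Let $\W(\lambda^1,\dots,\lambda^p)\ne0$. Then $\lambda^1,\dots,\lambda^p$ are integrating factors of the equation $L[u]=0$ if and only if
\[
L=\DT[\lambda^1,\dots,\lambda^p]^\dag H
\]
for some differential function~$H$.
\end{theorem}

\begin{proof}
Let $\lambda^sL=\D I^s$ for all~$s$. Take the operator~$\mathsf Q$ of order less than~$p$ with $\mathsf Q\lambda^s=I^s$, and call its coefficient of~$\D^{p-1}$ minus~$H$. The operator $\D\circ\mathsf Q+H\mathsf P-L$ has order less than~$p$, since the terms with~$\D^p$ cancel. It sends each~$\lambda^s$ to $\D I^s+0-L\lambda^s=0$. By the uniqueness in Lemma~\ref{lem:interpolation} it is zero, that is,
\begin{equation}\label{eq:key}
L=\D\circ\mathsf Q+H\mathsf P.
\end{equation}
Applying the adjoints of both sides to~$1$ gives $L=\mathsf P^\dag H$ by~\eqref{eq:rules}.

Conversely, if $L=\mathsf P^\dag H$, then $\lambda^sL\equiv H\,\mathsf P\lambda^s=0$ by~\eqref{eq:Lagrange}.
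\end{proof}

\begin{remark}\label{rem:ring}
The proof is valid in every commutative ring with unity and a derivation~$\D$, provided that $\W$ is invertible. Thus the functions may depend on parameters, and for rational or meromorphic functions it is enough that $\W$ is not identically zero. The domain is never shrunk, and no restriction is placed on $p$ or on the orders of $L$ and the~$\lambda^s$.
\end{remark}

\begin{example}
For $L=u''+u$, take $\lambda^1=-\sin t$ and $\lambda^2=\cos t$, so that $\W=1$ and $\mathsf P=\D^2+1$. The first integrals $u\cos t-u'\sin t$ and $u\sin t+u'\cos t$ are the values of $\mathsf Q=u'-u\D$ on $\lambda^1$ and~$\lambda^2$. Hence $H=u$, and~\eqref{eq:key} is the operator identity
\[
u''+u=\D\circ(u'-u\D)+u(\D^2+1).
\]
\end{example}

The explicit formulas that accompany the theorem are also contained in~\eqref{eq:key}. Write $\mathsf P=\sum_{j=0}^pa_j\D^j$, let $\W_s$ be the Wronskian of the tuple $(\lambda^1,\dots,\lambda^p)$ with $\lambda^s$ omitted ($\W_1=1$ if $p=1$), and put
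\begin{equation}\label{eq:Es}
\mathsf E_sf=\frac{\W(\lambda^1,\dots,\lambda^{s-1},f,\lambda^{s+1},\dots,\lambda^p)}{\W},\qquad
\varphi^s=(-1)^{p-s}\frac{\W_s}{\W}.
\end{equation}
The operator~$\mathsf E_s$ has order less than~$p$, its coefficient of~$\D^{p-1}$ is~$\varphi^s$, and $\mathsf E_s\lambda^{s'}=\delta_{ss'}$.

\begin{corollary}\label{cor:formulas}
The first integrals and the function~$H$ in the proof of Theorem~\ref{thm:main} determine each other by
\[
H=-\sum_{s=1}^p\varphi^sI^s,\qquad
I^s=-\sum_{1\leqslant k\leqslant j\leqslant p}\big((-\D)^{j-k}(a_jH)\big)\,\D^{k-1}\lambda^s.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:interpolation} gives $\mathsf Q=\sum_sI^s\mathsf E_s$, whence the first formula. The coefficients of $\D^p,\dots,\D$ in~\eqref{eq:key} give $q_{p-1}=-H$ and $q_{k-1}=-\D q_k-a_kH$ for $0<k<p$. Therefore
\begin{equation}\label{eq:qk}
q_{k-1}=-\sum_{j=k}^p(-\D)^{j-k}(a_jH),\quad k=1,\dots,p,
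\end{equation}
and the second formula is $I^s=\mathsf Q\lambda^s$.
\end{proof}

\begin{remark}
To recover~\eqref{eq:duality}, fix~$s$ and run the proof of Theorem~\ref{thm:main} with $L=0$ and $I^{s'}=\delta_{ss'}$. Then $\mathsf Q=\mathsf E_s$ and $H=-\varphi^s$, so $\mathsf P^\dag\varphi^s=0$. By~\eqref{eq:qk}, the coefficients of~$\mathsf E_s$ arise from $\varphi^s,\D\varphi^s,\dots,\D^{p-1}\varphi^s$ by a triangular transformation that is independent of~$s$ and has diagonal entries~$\pm1$. These coefficients form the inverse of the Wronski matrix of the~$\lambda^s$, so $\W(\varphi^1,\dots,\varphi^p)=\pm1/\W$. Both sides of~\eqref{eq:duality} are thus monic operators of order~$p$ annihilating all~$\varphi^s$. They coincide by Lemma~\ref{lem:interpolation} applied to the~$\varphi^s$.
\end{remark}

\section{Evolution equations with prescribed conserved densities}\label{sec:evolution}

In this section differential functions depend on $t$, $x$ and finitely many $u_k=\partial_x^ku$. We take $\D=\D_x$ and regard~$t$ as a parameter. Let $\rho_t$ be the partial derivative of~$\rho$ with respect to~$t$, and let $\rho_*=\sum_k\rho_{u_k}\D^k$. The function~$\rho$ is a \emph{conserved density} of the equation $u_t=G$ if $\rho_t+\rho_*G\equiv0$. Its characteristic is $\lambda=\rho_*^\dag1=\delta\rho/\delta u$, and by~\eqref{eq:Lagrange} the condition on~$\rho$ is equivalent to
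\[
\rho_t+\lambda G\equiv0.
\]
The next result is stated without proof as Theorem~24 of~\cite{PB}, up to the signs discussed below. The formula given there divides by~$\W$, and we make the condition $\W\ne0$ explicit.

\begin{theorem}\label{thm:evolution}
Let $\lambda^s=\delta\rho^s/\delta u$, $s=1,\dots,p$, and $\W(\lambda^1,\dots,\lambda^p)\ne0$. Then $\rho^1,\dots,\rho^p$ are conserved densities of the equation $u_t=G$ if and only if
\begin{equation}\label{eq:evolution}
G=\DT[\lambda^1,\dots,\lambda^p]^\dag H-\sum_{s=1}^p\mathsf E_s^\dag\rho^s_t
\end{equation}
for some differential function~$H$, where the operators~$\mathsf E_s$ are defined by~\eqref{eq:Es}.
\end{theorem}

\begin{proof}
Put $L=G+\sum_{s'}\mathsf E_{s'}^\dag\rho^{s'}_t$. By~\eqref{eq:Lagrange},
\[
\lambda^sL\equiv\lambda^sG+\sum_{s'=1}^p\rho^{s'}_t\,\mathsf E_{s'}\lambda^s=\lambda^sG+\rho^s_t.
\]
So all $\rho^s$ are conserved densities if and only if $\lambda^sL\equiv0$ for all~$s$. By Theorem~\ref{thm:main} and Remark~\ref{rem:ring}, this means that $L=\mathsf P^\dag H$.
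\end{proof}

\begin{remark}
Wherever $\W_s\ne0$, we have $\mathsf E_s=\varphi^s\,\DT[\lambda^1,\dots,\lambda^{s-1},\lambda^{s+1},\dots,\lambda^p]$, and hence
\[
\mathsf E_s^\dag\rho^s_t=(-1)^{p-s}\,\DT[\lambda^1,\dots,\lambda^{s-1},\lambda^{s+1},\dots,\lambda^p]^\dag\left(\frac{\W_s}{\W}\rho^s_t\right).
\]
The formula in the arXiv version of~\cite{PB} has these summands without the factors $(-1)^{p-s}$. The omission is harmless if $p=1$ or if the densities do not involve~$t$ explicitly. The next example shows that the factors are needed in general.
\end{remark}

\begin{example}
Let $\rho^1=e^tu$ and $\rho^2=xu$. Then $\lambda^1=e^t$, $\lambda^2=x$, $\mathsf P=\D^2$, $\mathsf E_1=e^{-t}(1-x\D)$ and $\rho^2_t=0$, so~\eqref{eq:evolution} becomes $G=\D^2H-xu_x-2u$. Indeed,
\[
\rho^1_t+\lambda^1G=\D\big(e^t(\D H-xu)\big),\qquad
\rho^2_t+\lambda^2G=\D(x\D H-H-x^2u).
\]
Without the sign factors one gets $G=\D^2H+xu_x+2u$. Then $\rho^1_t+\lambda^1G\equiv2e^tu$, which is not a total derivative.
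\end{example}

\section{Systems with prescribed characteristics}\label{sec:systems}

Now let there be $n$ independent variables with total derivatives $\D_1,\dots,\D_n$, any number of unknowns, and $l$ equations $L^\mu=0$. Write $L=(L^1,\dots,L^l)$. An $l$-tuple~$\lambda$ of differential functions is a \emph{characteristic} of this system if $\lambda\cdot L=\sum_i\D_iF^i$ for some differential functions~$F^i$.

Operators are now rows $\mathsf C=(\mathsf C_1,\dots,\mathsf C_l)$ of scalar operators in $\D_1,\dots,\D_n$. The function $\mathsf C\lambda$ is obtained by applying $\mathsf C_\mu$ to the $\mu$th component of~$\lambda$ and summing, and $\mathsf C^\dag f=(\mathsf C_1^\dag f,\dots,\mathsf C_l^\dag f)$. The rules~\eqref{eq:rules} and~\eqref{eq:Lagrange} hold for each entry and each~$\D_i$, for the same reasons as before, with $\equiv$ meaning equality up to a total divergence. Let $\mathsf e_\mu$ be the row that extracts the $\mu$th component.

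Fix $l$-tuples $\lambda^1,\dots,\lambda^p$. In place of $\W\ne0$, suppose that there are operators $\mathsf B_1,\dots,\mathsf B_p$ for which $\det(\mathsf B_k\lambda^s)$ has no zeros. As in Lemma~\ref{lem:interpolation}, any prescribed values on $\lambda^1,\dots,\lambda^p$ are then taken by exactly one combination $\sum_kb^k\mathsf B_k$ with differential functions~$b^k$. For an operator~$\mathsf C$, let $[\mathsf C]$ be $\mathsf C$ minus the combination that has the same values on the~$\lambda^s$ as~$\mathsf C$. The map $\mathsf C\mapsto[\mathsf C]$ is linear over differential functions, $[\mathsf B_k]=0$, and $[\mathsf C]\lambda^s=0$ for all~$s$.

\begin{theorem}\label{thm:systems}
The tuples $\lambda^1,\dots,\lambda^p$ are characteristics of the system $L=0$ if and only if
\[
L=\sum_{\mu=1}^l[\mathsf e_\mu]^\dag K^\mu+\sum_{i=1}^n\sum_{k=1}^p[\D_i\circ\mathsf B_k]^\dag H^{ik}
\]
for some differential functions $K^\mu$ and~$H^{ik}$.
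\end{theorem}

\begin{proof}
Let $\lambda^s\cdot L=\sum_i\D_iF^{si}$, and choose $\mathsf Q^i=-\sum_kH^{ik}\mathsf B_k$ with $\mathsf Q^i\lambda^s=F^{si}$. The operator $\mathsf C=\sum_\mu L^\mu\mathsf e_\mu-\sum_i\D_i\circ\mathsf Q^i$ annihilates all~$\lambda^s$. Using the Leibniz rule and $[\mathsf B_k]=0$, we get
\[
\mathsf C=[\mathsf C]=\sum_\mu L^\mu[\mathsf e_\mu]+\sum_{i,k}H^{ik}[\D_i\circ\mathsf B_k].
\]
Since $\mathsf C^\dag1=L$, applying the adjoints to~$1$ gives the required form with $K^\mu=L^\mu$.

Conversely, $\lambda^s\cdot[\mathsf C]^\dag f\equiv f\,[\mathsf C]\lambda^s=0$ for every operator~$\mathsf C$ and every differential function~$f$.
\end{proof}

For $n=l=1$ and $\mathsf B_k=\D^{k-1}$, the only nonzero operator in this representation is $[\D^p]=\mathsf P$, and we return to Theorem~\ref{thm:main}.

\section{Research perspective}\label{sec:perspective}

The inverse problem for finitely many characteristics reduces to linear algebra once the conserved currents are regarded as values of operators on the characteristics. Two situations lie outside this argument. At zeros of the Wronskian the interpolating operator can be singular, and one would like to know which singular~$H$ still produce a smooth~$L$. For families of characteristics involving arbitrary functions, which are also studied in~\cite{PB}, there is no finite interpolation problem. In particular, we do not address the conjecture made there on characteristics $h(\omega)$ with a differential function~$\omega$.

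\end{document}
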